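\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{note}[theorem]{Note}

\newcommand{\pack}{\operatorname{pack}}
\newcommand{\sylv}{\operatorname{sylv}}
\newcommand{\SG}{\mathfrak{S}^{(m)}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\mFQSym}{{}^m\mathbf{FQSym}}
\newcommand{\mPBT}{{}^m\mathbf{PBT}}

\begin{document}

\title[The Hopf algebra of $(m+1)$-ary trees]
{Sylvester classes, $m$-Dyck paths, and the Hopf algebra of $(m+1)$-ary trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Novelli and Thibon have shown that the sylvester classes of $m$-permutations
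span a Hopf algebra of Fuss-Catalan dimensions, in which the product of two
basis elements is the sum over an $m$-Tamari interval. We give a short proof
of this theorem from the definitions. Replacing each letter of a word by the
greatest smaller letter on its right turns the sylvester relations into
the steps of a bubble sort, and the sorted sequence is the shape of an $m$-Dyck
path. The interval and its bounds are then read directly on the paths. The
proof needs neither the weak order nor the case $m=1$.
\end{abstract}

\maketitle
{\footnotesize\tableofcontents}

\section{Introduction}

Planar binary trees index a basis of the Hopf algebra of Loday and Ronco
\cite{LR1}. This basis is obtained by summing permutations over the classes of
the sylvester congruence \cite{HNT}, and the product of two of its elements is
the sum over an interval of the Tamari lattice \cite{LR2}.

Novelli and Thibon \cite[Section 4.10.5]{NT} have extended this picture to the
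$m$-Tamari lattices of Bergeron \cite{Ber}; see also \cite[Chapter 8]{Pons}.
They start from $m$-permutations, the words in which each of $1,\dots,n$ occurs
$m$ times. Their theorem says that the sums over sylvester classes span a Hopf
algebra indexed by $(m+1)$-ary trees, that its dual is a sylvester quotient,
and that its products are $m$-Tamari intervals whose bounds are obtained by
grafting.

Their proof proceeds by reduction to the case $m=1$. The classes are described
by binary search trees \cite{HNT}. They are counted either by noncommutative
Lagrange inversion and a plethysm, or through the $m$-binary trees of Ch\^atel
and Pons \cite{CP}. The product rule is transported from the theorem of
\cite{LR2}, which rests on the weak order, by embedding the $m$-Tamari lattice
of size $n$ in the Tamari lattice of size $mn$ \cite{BFP,CP}.

We shall replace all of this by two elementary observations. The first is that
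words admit a code such that two words of the same evaluation are congruent
exactly when their codes are rearrangements of each other. For an
$m$-permutation, the sorted code is a partition inside a staircase, that is, an
$m$-Dyck path. The second is that restricting a class to an interval of the
alphabet amounts to erasing steps of its path, an operation which visibly
preserves the $m$-Tamari order. The whole result (Theorem~\ref{th:main}) follows
for all $m\ge1$ at once. The only fact quoted in the proof is the classical
formula for the number of $m$-Dyck paths.

Several of our tools are borrowed. Reading a path as the history of a stack
goes back to Knuth \cite[Section 2.2.1]{Kn}, and the words so produced are the
$132$-avoiding representatives of \cite{HNT,Nov}. The work closest to
Section~\ref{sec:res} is that of L\'opez, Pr\'eville-Ratelle and Ronco
\cite{LPR}, who define products directly on $m$-Dyck paths and show that they
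are given by intervals, leaving open the comparison with the trees of
\cite{NT,Nov}. Our labelling of the steps is their coloring with the colors
reversed. Its invariance under rotations, and the two concatenations which bound
our intervals, are found there as well. The verification of the Hopf structure
is the usual one \cite{MR,HNT,Pr,NT}, and is included for completeness. We have
not met Proposition~\ref{pr:code} in the literature. The nearest statement known
to us is the description of sylvester classes by right precedences
\cite[Proposition 2.7]{CMR}, which is derived from binary search trees.

\bigskip
The code is introduced in Section~\ref{sec:code}. In Section~\ref{sec:paths},
it is used to identify the classes with paths, and the relevant intervals are
determined. The theorem is stated and proved in Section~\ref{sec:hopf}.

\section{Congruences and codes}\label{sec:code}

\subsection{The sylvester congruence}

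Letters are positive integers. The \emph{evaluation} of a word records how many
times each letter occurs in it. We write $w|_I$ for the subword of $w$ formed by
its letters lying in $I$, and $w[p]$ for the result of adding $p$ to each
letter. If $w$ has $r$ distinct letters, $\pack(w)$ is obtained by renaming them
$1,\dots,r$ in increasing order.

The \emph{sylvester congruence} is the equivalence relation generated by the
exchanges
\begin{equation}\label{eq:sylv}
\cdots ac\cdots b\cdots\ \equiv\ \cdots ca\cdots b\cdots\qquad(a\le b<c).
\end{equation}

\begin{lemma}\label{le:compat}
The relation $\equiv$ is preserved by concatenation, by strictly increasing
renamings of the letters, and by restriction to any interval $I$.
\end{lemma}

\begin{proof}
The first two claims are clear from \eqref{eq:sylv}. If $I$ contains $a$ and
$c$, it contains $b$, and the exchange survives in the restrictions. If not, the
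two restrictions are equal.
\end{proof}

\subsection{The code of a word}

\begin{definition}
The \emph{code} of $w=w_1\cdots w_N$ is the sequence $k_1\cdots k_N$, where
$k_i$ is the greatest letter strictly smaller than $w_i$ among
$w_{i+1},\dots,w_N$, and $k_i=0$ if there is no such letter.
\end{definition}

\begin{proposition}\label{pr:code}
Two words of the same evaluation are congruent if and only if their codes are
rearrangements of each other.
\end{proposition}

\begin{proof}
(a) \emph{An exchange \eqref{eq:sylv} transposes the two corresponding entries
of the code, and fixes the other ones.} Indeed, only the displayed $c$ gains or
loses a smaller letter on its right. This letter is $a$, and it does not affect
the entry of $c$, since $b$ remains there and $a\le b<c$.

(b) \emph{If $k_i<k_{i+1}$, then $w_i$ and $w_{i+1}$ can be exchanged.} Indeed,
$b=k_{i+1}$ is a letter on the right of $w_{i+1}$, and $b<w_{i+1}$. Also
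$w_i\le b$, since otherwise we would have $k_i\ge b$.

(c) \emph{A word is determined by its evaluation and its code.} Indeed, $w_1$ is
the least letter of $w$ greater than $k_1$. Remove $w_1$ and repeat.

By (a), the condition is necessary. By (a) and (b), we can bubble sort the code
of a word into weakly decreasing order without leaving its class. If two words
satisfy the condition, this leads to the same code, and hence by (c) to the same
word.
\end{proof}

\begin{example}\label{ex:sort}
Here is the process for $213132$, each word standing above its code:
\[
\begin{array}{ccccccccccc}
213132&\equiv&231132&\equiv&321132&\equiv&321312&\equiv&323112&\equiv&332112\\
102020&&120020&&210020&&210200&&212000&&221000
\end{array}
\]
\end{example}

\section{$m$-Dyck paths and $m$-permutations}\label{sec:paths}

\subsection{Definitions}

Fix $m\ge1$. The \emph{height} of a word in the steps $u$ (up) and $d$ (down) is
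$m$ times its number of $u$'s minus its number of $d$'s. An \emph{$m$-Dyck
path}, or simply a \emph{path}, is a word of height $0$, possibly empty, with no
prefix of negative height. Its \emph{size} is its number of up steps. The number
of paths of size $n$ is the Fuss-Catalan number \cite[Section 7.5]{GKP}
\begin{equation}\label{eq:FC}
\frac1{mn+1}\binom{(m+1)n}{n}.
\end{equation}

A word $D$ with $n$ up steps and $mn$ down steps is encoded by its \emph{shape}
$\lambda(D)=(\lambda_1\ge\dots\ge\lambda_{mn})$, where $\lambda_i$ is the number
of up steps after the $i$th down step. It is a path iff $m(n-\lambda_i)\ge i$
for all $i$. Thus $\lambda$ is a bijection from the paths of size $n$ onto the
partitions contained in the staircase
\begin{equation}
\delta=((n-1)^m,\dots,1^m,0^m),
\end{equation}
where exponents denote repetitions.

The \emph{$m$-Tamari order} on the paths of size $n$ is generated by the
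\emph{rotations}
\begin{equation}\label{eq:rot}
X\,E\,d\,Y\ \le\ X\,d\,E\,Y\qquad\text{($E$ a path)}.
\end{equation}
Here one side is a path iff the other one is. The relation is antisymmetric,
because the sum of the $\lambda_i$ increases when $E$ is nonempty. The usual
definition \cite{Ber,BFP} takes $E$ primitive, that is, not a product of two
nonempty paths. This makes no difference, since $d$ can cross the primitive
factors of $E$ one at a time. We orient the order as in \cite{NT}, which is the
reverse of \cite{Ber,BFP}.

\subsection{Bijection with $(m+1)$-ary trees}

An \emph{$(m+1)$-ary tree} $T$ is either empty, or consists of a root and a
sequence $T_1,\dots,T_{m+1}$ of such trees. Send the empty tree to the empty
path, and set
\begin{equation}\label{eq:tree}
D(T)=D(T_{m+1})\;u\;D(T_1)\,d\;D(T_2)\,d\cdots D(T_m)\,d .
\end{equation}
This is a bijection onto paths. Indeed, a nonempty path has exactly one such
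factorization: $u$ is its last step starting from height $0$, and the $d$'s are
the first subsequent steps reaching the heights $m-1,\dots,0$.

Order the nodes \emph{from left to right} by listing recursively
$T_m,\dots,T_1$, the root, and $T_{m+1}$ (see Note~\ref{no:conv}). For nonempty
trees $T'$ and $T''$, define
\begin{itemize}
\item $T'/T''$ by grafting $T'$ as the first subtree of the leftmost node of
$T''$;
\item $T'\backslash T''$ by grafting $T''$ as the last subtree of the rightmost
node of $T'$.
\end{itemize}
In \eqref{eq:tree}, nodes correspond to up steps, the leftmost node to the last
one and the rightmost node to the first one. Grafting a first (resp.\ last)
subtree on a node inserts its path just after (resp.\ before) the up step of
this node. So, writing $D(T')=A$ and $D(T'')=Xd^h$, where $X$ ends with $u$, we
have
\begin{equation}\label{eq:graft}
D(T'/T'')=XAd^h,\qquad D(T'\backslash T'')=Xd^hA .
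\end{equation}

\subsection{Counting sylvester classes}

Let $\SG_n$ be the set of \emph{$m$-permutations} of $n$, the rearrangements of
$1^m2^m\cdots n^m$.

Label the up steps of a path $D$ of size $n$ by $n,n-1,\dots,1$ from left to
right, and read $D$ as a list of instructions for an initially empty stack. The
up step labelled $a$ pushes $m$ copies of $a$. A down step pops the top letter,
and takes it as its label. The size of the stack is always the current height,
so the successive popped letters form a word $\omega(D)\in\SG_n$. For instance,
with $m=2$, the path $uddududdd$ has shape $221000$ and produces the last word
$332112$ of Example~\ref{ex:sort}.

\begin{proposition}\label{pr:classes}
For each $\alpha\in\SG_n$, there is exactly one path $D$ such that
$\alpha\equiv\omega(D)$. Its shape is the decreasing rearrangement of the code
of $\alpha$.
\end{proposition}

\begin{proof}
The letters in the stack weakly increase from top to bottom. Hence, when the
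$i$th down step of a path $D$ pops a letter $c$, the letters still to come are
those of the stack, all at least $c$, and the letters $1,\dots,\lambda_i$ not
yet pushed, all smaller than $c$. The code of $\omega(D)$ is therefore
$\lambda(D)$.

The code of $\alpha$ satisfies $k_i\le\alpha_i-1$, so its decreasing
rearrangement is contained in $\delta$. It is thus the shape of exactly one
path, and Proposition~\ref{pr:code} concludes the proof.
\end{proof}

We write $\sylv(\alpha)=T$ when $\alpha\equiv\omega(D(T))$.

\subsection{Restrictions and $m$-Tamari intervals}\label{sec:res}

For a path $D$ of size $n$ and an interval $I\subseteq[1,n]$, let $D|_I$ be the
subword formed by the steps with labels in $I$. Ignoring the letters outside $I$
in the history of the stack leaves the history of a stack. So $D|_I$ is a path,
and
\begin{equation}\label{eq:res}
\omega(D|_I)=\pack(\omega(D)|_I).
\end{equation}

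\begin{lemma}\label{le:mono}
The map $D\mapsto D|_I$ is order preserving.
\end{lemma}

\begin{proof}
A factor $E$ which is a path pops exactly the letters that it pushes. Hence each
step keeps its label in a rotation \eqref{eq:rot}, and the steps of $E$ with
labels in $I$ form a path. The two restrictions are then equal if the moving
step $d$ is erased, and are related by a rotation in the same direction if it is
kept.
\end{proof}

\begin{proposition}\label{pr:int}
Let $A$ and $B=Xd^h$ be paths of sizes $p,q\ge1$, where $X$ ends with $u$. Let
$I=[1,p]$ and $J=[p+1,p+q]$. For a path $D$ of size $p+q$, the following are
equivalent:
\begin{enumerate}
\item[(a)] $D|_I=A$ and $D|_J=B$;
\item[(b)] $D=XA_0\,d\,A_1\cdots d\,A_h$, where the $A_i$ are paths and
$A_0A_1\cdots A_h=A$;
\item[(c)] $XAd^h\le D\le Xd^hA$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a)$\Rightarrow$(b). The word $D$ is a shuffle of $A$ and $B$ in which the up
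step labelled $p+1$, which ends $X$, precedes the up step labelled $p$, which
begins $A$. So $D$ has the stated form for some words $A_i$ with product $A$.
Each displayed $d$ pops a letter of $J$, so that no letter of $I$ is in the
stack at that moment. Thus $A$ is cut only at height $0$, and the $A_i$ are
paths.

(b)$\Rightarrow$(a). The $A_i$ contain the last $p$ up steps of $D$, and pop
exactly what they push. Their steps are therefore those with labels in $I$.

(b)$\Rightarrow$(c). Moving the displayed $d$'s to the left across the $A_i$ is
a sequence of rotations leading up to $Xd^hA$. Moving them to the right leads
down to $XAd^h$.

(c)$\Rightarrow$(a). Both bounds satisfy (b), hence (a). By Lemma~\ref{le:mono},
$A\le D|_I\le A$ and $B\le D|_J\le B$.
\end{proof}

\section{Hopf algebras from $m$-permutations}\label{sec:hopf}

\subsection{The ambient Hopf algebra}

Over any field, let $\mFQSym$ be the graded vector space with basis $\F_\alpha$,
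$\alpha\in\SG_n$, in degree $n\ge0$. For $\alpha\in\SG_p$ and $\beta\in\SG_q$,
the operations of \cite[Section 4.5]{NT} are
\begin{equation}\label{eq:ops}
\F_\alpha\F_\beta=\sum_{\gamma}\F_\gamma,
\qquad
\Delta\F_\alpha=\sum_{\alpha=\alpha'\alpha''}
\F_{\pack(\alpha')}\otimes\F_{\pack(\alpha'')}.
\end{equation}
The first sum runs over the shuffles $\gamma$ of $\alpha$ and $\beta[p]$. The
second one runs over the \emph{cuts} of $\alpha$, by which we mean its
factorizations into two words with no common letter.

Both bracketings of a triple product give the sum over the shuffles of three
shifted words. Both iterated coproducts give the sum over the factorizations
into three words with pairwise disjoint sets of letters. Finally, choosing a
shuffle of $\alpha$ and $\beta[p]$ and a cut of it amounts to choosing cuts
$\alpha=\alpha'\alpha''$ and $\beta=\beta'\beta''$, a shuffle of $\alpha'$ and
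$\beta'[p]$, and a shuffle of $\alpha''$ and $\beta''[p]$. After packing, this
reads $\Delta(\F_\alpha\F_\beta)=\Delta\F_\alpha\,\Delta\F_\beta$. So $\mFQSym$
is a graded connected bialgebra, and hence a Hopf algebra. We denote by
$\G_\alpha$ the basis dual to $\F_\alpha$ in the graded dual $\mFQSym^*$.

\subsection{The sylvester subalgebra and quotient}

We can now prove the theorem of Novelli and Thibon.

\begin{theorem}\label{th:main}
For an $(m+1)$-ary tree $T$, let $\PP_T=\sum_{\sylv(\alpha)=T}\F_\alpha$.
\begin{enumerate}
\item[(i)] The $\PP_T$ are the sums over the sylvester classes of
$m$-permutations. They form a basis of a Hopf subalgebra $\mPBT$ of $\mFQSym$,
whose dimension in degree $n$ is the Fuss-Catalan number \eqref{eq:FC}.
\item[(ii)] The dual Hopf algebra $\mPBT^*$ is the quotient of $\mFQSym^*$ by
the relations $\G_\alpha=\G_\beta$ for $\alpha\equiv\beta$. The basis $\Q_T$
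dual to $\PP_T$ is given by $\Q_T=\overline{\G}_\alpha$ for any $\alpha$ with
$\sylv(\alpha)=T$.
\item[(iii)] For nonempty trees $T'$ and $T''$,
\begin{equation}
\PP_{T'}\PP_{T''}=\sum_{T'/T''\,\le\,T\,\le\,T'\backslash T''}\PP_T ,
\end{equation}
where trees are compared through their paths in the $m$-Tamari order. The empty
tree gives the unit.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{pr:classes}, the $\PP_T$ are the sums over the sylvester
classes, each taken once. So they are linearly independent, and are counted by
\eqref{eq:FC}.

\emph{Product.} Let $A=D(T')$ and $B=D(T'')$, with the notation of
Proposition~\ref{pr:int}. For $\gamma\in\SG_{p+q}$, the coefficient of
$\F_\gamma$ in $\PP_{T'}\PP_{T''}$ is $1$ if
\[
\gamma|_I\equiv\omega(A)\quad\text{and}\quad\pack(\gamma|_J)\equiv\omega(B),
\]
and $0$ otherwise. By Lemma~\ref{le:compat}, this condition depends only on the
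class of $\gamma$, so we may take $\gamma=\omega(D)$. By \eqref{eq:res} and
Proposition~\ref{pr:classes}, it then reads $D|_I=A$ and $D|_J=B$.
Proposition~\ref{pr:int} and \eqref{eq:graft} now give (iii).

\emph{Coproduct.} Let $\alpha\in\SG_p$ and $\beta\in\SG_q$. For a $p$-subset $S$
of $[1,p+q]$, let $\gamma_S$ be the concatenation of $\alpha$ and $\beta$,
renamed increasingly with the letters of $S$ and of its complement respectively.
The coefficient of $\F_\alpha\otimes\F_\beta$ in $\Delta\PP_T$ is the number of
sets $S$ such that $\sylv(\gamma_S)=T$. By Lemma~\ref{le:compat}, it depends
only on the classes of $\alpha$ and $\beta$, so that
$\Delta\PP_T\in\mPBT\otimes\mPBT$. Thus $\mPBT$ is a graded connected
sub-bialgebra, hence a Hopf subalgebra. This proves (i).

\emph{Duality.} The transpose of the inclusion is a surjective Hopf morphism
$\mFQSym^*\to\mPBT^*$. It maps $\G_\alpha$ to $\Q_{\sylv(\alpha)}$, so its kernel
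is spanned by the $\G_\alpha-\G_\beta$ with $\alpha\equiv\beta$. This is (ii).
\end{proof}

\begin{example}
Take $m=2$, $A=udd$ and $B=udu\,ddd$. The interval is the chain
\[
udu\,A\,ddd\ <\ udu\,d\,A\,dd\ <\ udu\,dd\,A\,d\ <\ udu\,ddd\,A .
\]
Denoting each tree $T$ by its word $\omega(D(T))$, we get
\[
\PP_{11}\PP_{2112}=\PP_{311223}+\PP_{321123}+\PP_{322113}+\PP_{322311}.
\]
\end{example}

\begin{note}\label{no:conv}
Our indexing of the classes by trees is that of \cite[Section 4.10.4]{NT}, where
it is defined through binary search trees. Indeed, \eqref{eq:tree} gives
\[
\omega(D(T))=v_{m+1}\;v_1\,r\;v_2\,r\cdots v_m\,r,
\]
where $r$ is the label of the root and $v_i$ is a shift of $\omega(D(T_i))$, the
letters being ordered as $v_m<\dots<v_1<r<v_{m+1}$. Insert this word from right
to left in a binary search tree, sending ties to the left. The root is $r$, with
the tree of $v_{m+1}$ on its right and that of $v_m$ on its left. For
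$i=m,\dots,2$, the next $r$ lands at the right end of the tree of $v_i$, and
receives the tree of $v_{i-1}$ on its left. This is the $m$-binary tree which
corresponds to $T$ in \cite{NT}.

In that tree, the first $m$ subtrees are met from left to right in the order
$T_m,\dots,T_1$, which accounts for our ordering of the nodes. One may equally
well number them the other way round at every node. The left-to-right order is
then $T_1,\dots,T_m$, the root, $T_{m+1}$, and in $T'/T''$ the tree $T'$ becomes
the $m$th subtree of the leftmost node.
\end{note}

\section{Concluding remarks}

\subsection{The size of a product}

Condition (b) of Proposition~\ref{pr:int} lists the terms of a product
explicitly: the $k$ primitive factors of $A$ are shuffled with the $h$ final
down steps of $B$. The interval therefore has $\binom{h+k}{k}$ elements.

\subsection{Other evaluations}

Let $(i_1,\dots,i_r)$ be any composition, and let the up step labelled $a$ push
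$i_a$ copies of $a$. A word with $r$ up steps and $i_1+\dots+i_r$ down steps
never pops an empty stack iff its shape is contained in
$((r-1)^{i_r},\dots,1^{i_2},0^{i_1})$. The proof of
Proposition~\ref{pr:classes} then applies unchanged, and shows that the
sylvester classes of evaluation $(i_1,\dots,i_r)$ are in bijection with the
partitions contained in this one. For the evaluation $(1,1,2)$, there are $9$
partitions inside $(2,2,1,0)$, in agreement with the count obtained by Lagrange
inversion in \cite[Section 2.8]{NT}.

\end{document}
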